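# Sharp curvature–field inequalities on convex equipotential hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved two inequalities comparing the trace-free curvature of a convex equipotential surface in $\mathbb R^3$ with the tangential variation of the field strength. We extend them, with best constants, to every dimension $n\ge3$, to $p$-harmonic potentials, and to a family of weights. We determine exactly which weights give the underlying monotonicity in convex rings. In Zhou's own setting we add a remainder term of optimal order. We also show that convexity cannot be weakened to mean convexity, and that Zhou's weight fails in every dimension $n\ge5$.

## 1. Previous results and new statements

Let $n\ge3$ and $m=n-1$. For a closed hypersurface $\Sigma\subset\mathbb R^n$ with outer normal $\nu$, let $D$ be the tangential derivative and $A=D\nu$ the shape operator, with eigenvalues $k_i$. Put
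$$H=\operatorname{tr}A,\qquad \mathring A=A-\frac HmI,\qquad Q=\frac m{m-1}|\mathring A|^2 .$$
For $n=3$ we have $Q=(k_1-k_2)^2$.

Let $K$ be a convex body with $C^\infty$ boundary, let $1<p<n$, and set $\gamma=m/(p-1)>1$. We consider two $p$-harmonic functions.

- The **capacitary potential** $U$ is defined outside $K$, equals $1$ on $\partial K$, and tends to $0$ at infinity.
- The **Green function** $G$ with pole $0\in\operatorname{int}K$ vanishes on $\partial K$ and satisfies $G\sim|x|^{1-\gamma}$ at $0$.

A *weight* is a positive function $\Phi\in C^1(0,\infty)$. For a level set $\Sigma$ of a $p$-harmonic function $u$, write $E=|\nabla u|$ and
$$\mathcal F_\Phi(u,\Sigma)=\int_\Sigma\Phi(E)\Big(Q-(p-1)|D\log E|^2\Big)\,dS .$$
We write $\mathcal Z$ for this functional when $p=2$ and $\Phi(E)=1/E$.

### Previous results

Zhou [12, Theorem 1.1] proved that for $n=3$
$$\mathcal Z(U,\Sigma)\ge0,\qquad \mathcal Z(G,\Sigma)\le0,\tag{1}$$
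with equality only in the radial case. The planar analogue is a conservation law [13]. To my knowledge, (1) has not been improved.

There are related monotonicity formulas in all dimensions, due to Colding [2], Agostiniani–Mazzieri [1], Fogagnolo–Mazzieri–Pinamonti [4] and, recently, Wang [11]. In those formulas $Q$ and $|D\log E|^2$ enter a volume integral with the same sign, so they are not compared with each other. The estimates of Ma–Zhang [10] and Jin [6] concern the Gauss curvature of the level sets and are of a different kind.

### New results

Define
$$b_-=\max\Big\{p-3,\ (p-1)\frac{n-4}{n-2}\Big\},\qquad b_+=(p+1)\frac{n-2}{n}.$$
Then $b_-<b_+$ whenever $1<p<2n-1$. Call $\Phi$ **admissible** if
$$b_-\le\beta(s):=\frac{s\Phi'(s)}{\Phi(s)}\le b_+\qquad\text{for all }s>0 .$$

**Theorem A.** *Let $n\ge3$, $1<p<n$, and let $\Phi$ be admissible. On every level set of $U$, respectively of $G$, including $\partial K$,*
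$$\mathcal F_\Phi(U,\Sigma)\ge0,\qquad \mathcal F_\Phi(G,\Sigma)\le0 .$$
*Equality on one level set holds if and only if $K$ is a ball, centred at the pole in the second case. The factor $p-1$ in $\mathcal F_\Phi$ cannot be increased in the first inequality or decreased in the second.*

For $n=3$ and $p=2$, every weight $E^b$ with $-1\le b\le1$ is admissible, and (1) is the endpoint $b=-1$. For $p=2$ the weight $E$, which gives harmonic measure, is admissible in every dimension. For $n=3$ and $1<p<3$, the weight $1$ and the Gauss–Bonnet theorem give a two-sided bound for the Willmore deficit:
$$\int_{\partial K}\big|D\log|\nabla U|\big|^2\ \le\ \frac1{p-1}\Big(\int_{\partial K}H^2-16\pi\Big)\ \le\ \int_{\partial K}\big|D\log|\nabla G|\big|^2 .$$

A *ring potential* is a $p$-harmonic function between smooth convex bodies $K_0\subset\operatorname{int}K_1$ that takes distinct constant values on the two boundaries.

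**Theorem B.** *Let $n\ge3$ and $1<p<\infty$. The inequality*
$$\mathcal F_\Phi(u,\partial K_0)\ge\mathcal F_\Phi(u,\partial K_1)$$
*holds for all ring potentials if and only if $\Phi$ is admissible.*

The next result strengthens (1) itself. Let $h_K$ be the support function of $K$, and let $\bar\nabla$ be the gradient on $S^2$.

**Theorem C.** *Let $n=3$ and $p=2$. There is an absolute constant $c>0$ such that, for every smooth convex body $K$,*
$$\mathcal Z(U,\partial K)\ge\frac{c}{\operatorname{diam}K}\int_{S^2}|\bar\nabla h_K|^2,\qquad \mathcal Z(G,\partial K)\le-c\int_{S^2}|\bar\nabla h_K|^2 .$$
*The origin is the barycentre of the equilibrium measure in the first inequality, and the pole in the second. The quadratic order of the remainder is optimal.*

By the Poincaré inequality, the remainder controls the squared $H^1$ distance from $h_K$ to the support function of a ball. No curvature bound or closeness to a ball is assumed.

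**Theorem D.** *Let $p=2$.*

1. *For $n=3$, each inequality in (1) fails for some smooth, star-shaped surfaces with $H>0$ that are arbitrarily $C^1$-close to the unit sphere.*
2. *For every $n\ge5$ there is a smooth convex body with $\mathcal Z(G,\partial K)>0$.*

I do not claim that admissibility is necessary in Theorem A. In particular, the weight $1/E$ remains undecided for $G$ when $n=4$, and for $U$ when $n\ge4$.

The plan for Theorem A, monotonicity followed by a vanishing limit, is Zhou's.

### Standard facts used

By Lewis [8], a ring potential is real analytic and has no critical points in the open ring. Its level sets there are convex, with positive principal curvatures. The boundary $C^{1,\alpha}$ estimate [9], Hopf's lemma and Schauder theory make it smooth, with $E>0$, up to the boundary.

The potential $U$ has convex superlevel sets and satisfies $U\sim a|x|^{1-\gamma}$ at infinity for some $a>0$; see [3, Lemma 2.15] and [4, §2.1].

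The function $G$ exists and is unique [7]. Let $v_\varepsilon$ be the ring potential equal to $1$ on $\partial B_\varepsilon$ and $0$ on $\partial K$. By comparison, $\varepsilon^{1-\gamma}v_\varepsilon\to G$, so $G$ also has convex superlevel sets. Hence Lewis's conclusions apply to both $U$ and $G$.

## 2. The derivative formula and Theorem B

Let $u$ be $p$-harmonic with $E>0$ and with closed level sets $\Sigma_t=\{u=t\}$. Choose its sign so that $u$ increases outward. Put
$$f=1/E,\qquad w=D\log f,\qquad T=HI-A,\qquad \alpha=\frac{2m}{m-1},$$
and $F(t)=\mathcal F_\Phi(u,\Sigma_t)$. Below, $\Phi$ and $\beta$ are evaluated at $E$.

**Lemma 1.** *With no convexity assumption,*
$$-F'(t)=\int_{\Sigma_t}\Phi f\,\big(\mathcal C+\mathcal B(w,w)\big)\,dS,\tag{2}$$
*where*
$$\mathcal C=\alpha\langle\mathring A,A^2\rangle+\Big(\frac\beta{p-1}-1\Big)HQ,\qquad \mathcal B=(\beta+3-p)A+\Big(p+1-\frac{n\beta}{n-2}\Big)T .$$

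*Proof.* The level sets move with velocity $f\nu$. The standard variation formulas [5] are
$$\partial_tg_{ij}=2fA_{ij},\qquad \partial_t\,dS=fH\,dS,\qquad \partial_tA^i_j=-D^iD_jf-f(A^2)^i_j .$$
The equation $\operatorname{div}(E^{p-1}\nu)=0$ gives $\partial_t\log f=fH/(p-1)$. Therefore
$$\begin{aligned}
\partial_t(\Phi\,dS)&=\Big(1-\frac\beta{p-1}\Big)fH\,\Phi\,dS,\\
\partial_tQ&=-\alpha\langle\mathring A,D^2f\rangle-\alpha f\langle\mathring A,A^2\rangle,\\
(p-1)\,\partial_t|w|^2&=2f\big(DH\cdot w+H|w|^2-(p-1)A(w,w)\big).
\end{aligned}$$
The Codazzi equation gives $\alpha\operatorname{div}\mathring A=2DH$, and we have $D\Phi=-\beta\Phi w$. Integrating by parts,
$$-\alpha\int\Phi\langle\mathring A,D^2f\rangle=\int\Phi f\big(2DH\cdot w-\alpha\beta\,\mathring A(w,w)\big).$$
The terms containing $DH$ cancel in $F'$. What remains is (2), with
$$\mathcal B=(p+1-\beta)HI+\alpha\beta\mathring A-2(p-1)A .$$
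Now substitute $HI=A+T$ and $\alpha\mathring A=2A-\frac2{m-1}T$. ∎

In terms of principal curvatures,
$$\mathcal C=\frac1{m-1}\sum_{i<j}(k_i-k_j)^2\Big[2(k_i+k_j)+\Big(\frac\beta{p-1}-1\Big)H\Big].\tag{3}$$
For $n=3$, $p=2$ and $\Phi=1/E$, we recover Zhou's identity
$$-F'(t)=6\int_{\Sigma_t}T(Df,Df)\,dS.\tag{4}$$
In general, individual terms of (3) can be negative for admissible weights. The next lemma handles their sum.

**Lemma 2.** *If all $k_i\ge0$, then*
$$\mathcal C\ge\Big(\frac\beta{p-1}-\frac{n-4}{n-2}\Big)HQ,$$
*with equality when $(k_i)=(1,\dots,1,0)$.*

*Proof.* Let $a_i=k_i-H/m$. Then $\sum k_ia_i=|a|^2$ and
$$\langle\mathring A,A^2\rangle=\sum k_ia_i^2+\frac Hm|a|^2.$$
So the claim is equivalent to
$$\sum k_ia_i^2\ge\frac{H|a|^2}{m(m-1)}.\tag{5}$$
Subtracting $k_{\min}$ from every $k_i$ leaves $a$ unchanged. It lowers the left side by $k_{\min}|a|^2$ and the right side by $k_{\min}|a|^2/(m-1)$. We may therefore assume $k_{\min}=0$, and also $H>0$.

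Then $|A|^2\ge H^2/(m-1)$, so $|a|^2\ge H^2/(m(m-1))$. By Cauchy–Schwarz,
$$H\sum k_ia_i^2\ge\Big(\sum k_ia_i\Big)^2=|a|^4,$$
and (5) follows. At $(1,\dots,1,0)$ both sides of (5) equal $(m-1)/m^2$. ∎

**Proof of Theorem B.** On a convex level set, $A\ge0$ and $T\ge0$. If $\Phi$ is admissible, then $\mathcal B\ge0$, and $\mathcal C\ge0$ by Lemma 2. Hence $F'\le0$.

Conversely, assume the ring inequality. Let $\Sigma$ be a closed analytic hypersurface with $A>0$, and let $E_0>0$ be analytic on $\Sigma$. The Cauchy–Kovalevskaya theorem gives a $p$-harmonic function near $\Sigma$ with $u=0$ and $\partial_\nu u=E_0$ on $\Sigma$. Its nearby level sets are convex, so $F'(0)\le0$. That is,
$$\int_\Sigma\Phi f\big(\mathcal C+\mathcal B(w,w)\big)\,dS\ge0\qquad\text{with }E=E_0.\tag{6}$$
Approximating $\Sigma$ in $C^2$ and $E_0$ in $C^1$ extends (6) to all smooth convex $\Sigma$ and all smooth $E_0>0$. Fix $s>0$.

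First take $E_0\equiv s$, and let $\Sigma$ be the cylinder $S^{m-1}\times[0,L]$ closed by two fixed smooth convex caps. Letting $L\to\infty$ and using the equality case of Lemma 2 gives
$$\beta(s)\ge(p-1)\frac{n-4}{n-2}.$$

Next fix any smooth convex $\Sigma$ and smooth functions $\chi,\psi$ on it. Take
$$\log E_0=\log s+N^{-1/2}\chi\sin(N\psi).$$
Dividing (6) by $N$ and letting $N\to\infty$ gives $\int_\Sigma\chi^2\,\mathcal B(D\psi,D\psi)\ge0$, with $\beta=\beta(s)$. Hence $\mathcal B\ge0$ at every point.

Any positive principal curvatures occur at a vertex of some ellipsoid. Letting them tend to $(1,0,\dots,0)$ gives $\beta(s)\ge p-3$ and $\beta(s)\le b_+$. ∎

## 3. Decay at infinity and at the pole

Let $u=-U$ or $u=-G$, and let $r=|x|$. The *end* means $r\to\infty$ in the first case and $r\to0$ in the second. Put $\sigma=-1$ in the first case and $\sigma=\gamma$ in the second, so that $r^\sigma\to0$ at the end.

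As $R$ tends to the end, $R^{\gamma-1}u(Rx)$ converges to a negative multiple of $r^{1-\gamma}$. The limit has no critical points. By $C^{1,\alpha}$ and Schauder estimates, the convergence is therefore smooth on compact subsets of $\mathbb R^n\setminus\{0\}$. In particular $E\asymp r^{-\gamma}$, and the rescaled level sets converge smoothly to spheres. We need a rate.

**Lemma 3.** *For every $\varepsilon\in(0,1)$, we have $Q+|w|^2=O\big(r^{-2+2(1-\varepsilon)\sigma}\big)$ at the end.*

*Proof.* Let $Z=x\wedge\nabla u$. Its components are derivatives of $u$ along rotations. They therefore have mean zero on spheres centred at $0$, and they solve the linearized equation
$$\operatorname{div}\big(E^{p-2}(I+(p-2)\nu\otimes\nu)\nabla Z\big)=0 .$$
After rescaling, this equation converges to
$$(p-1)\Big(Z_{rr}+\frac\gamma rZ_r\Big)+\frac1{r^2}\Delta_{S^m}Z=0.\tag{7}$$
The separated solutions of (7) are $r^\mu Y_\ell$, where $Y_\ell$ is a spherical harmonic of degree $\ell$ and
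$$(p-1)\mu(\mu+\gamma-1)=\Lambda_\ell:=\ell(\ell+m-1).\tag{8}$$
For $\ell=1$ the roots are $1$ and $-\gamma$. So for $\ell\ge1$ the roots satisfy $\mu_\ell^+\ge1$ and $\mu_\ell^-\le-\gamma$.

Suppose $\tilde Z$ solves (7) in $\{r>1\}$, respectively in $\{0<r<1\}$, has zero spherical means, and satisfies $r^{\gamma-1}|\tilde Z|\le1$. Only the exponents $\mu_\ell^-$, respectively $\mu_\ell^+$, with $\ell\ge1$ can occur in its expansion. Parseval's identity and interior estimates give
$$r^{\gamma-1}|\tilde Z|\le C_0r^\sigma\qquad\text{for }r\ge2,\text{ respectively }r\le\tfrac12.\tag{9}$$

Fix $\theta\ge2$, respectively $0<\theta\le\frac12$, with $2C_0\theta^\sigma\le\theta^{(1-\varepsilon)\sigma}$. Let $N(R)$ be the supremum of $r^{\gamma-1}|Z|$ over the region between radius $R$ and the end. It is finite because $E\asymp r^{-\gamma}$. We claim that, for all $R$ close to the end,
$$\sup_{r=\theta R}r^{\gamma-1}|Z|\le2C_0\theta^\sigma N(R).$$
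If this failed along a sequence $R_j$, a subsequence of $R_j^{\gamma-1}Z(R_jx)/N(R_j)$ would converge locally uniformly to a solution $\tilde Z$ violating (9).

The claim gives $N(\theta R)\le\theta^{(1-\varepsilon)\sigma}N(R)$, and iteration gives $N(R)=O(R^{(1-\varepsilon)\sigma})$. Since $x\wedge\nu=Z/E$, interior gradient estimates yield
$$|\nabla(x\wedge\nu)|=O(r^{(1-\varepsilon)\sigma}).$$

Let $e_i$ be the principal directions. The $e_i\wedge\nu$ component of $\partial_{e_i}(x\wedge\nu)$ is $1-k_i\,x\cdot\nu$. Since $\partial_\nu\nu=-w$, the same component of $\partial_\nu(x\wedge\nu)$ is $(x\cdot\nu)w_i$. As $x\cdot\nu\sim r$, the lemma follows. ∎

Consequently, if $\Phi(E)\le CE^b$ near the end, then
$$F=O\big(r^{\,m-2-\gamma b+2(1-\varepsilon)\sigma}\big).\tag{10}$$

## 4. Proof of Theorem A

By Theorem B, $F$ is nonincreasing in the outward direction.

**The interior inequality.** Here $E\to\infty$ at the end, so (10) applies with $b=b_+$. We have
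$$m-2-\gamma b_++2\gamma=\frac{2(2n-1-p)}{n(p-1)}>0 .$$
Taking $\varepsilon$ small shows that $F\to0$ at the pole. Hence $F\le0$.

**The exterior inequality.** Here $E\to0$ at the end, so (10) applies with $b=\inf\beta$. Note that
$$\gamma b_-\ge\frac{m(m-3)}{m-1}=m-2-\frac2{m-1}\ge m-4 .$$
If $\inf\beta>b_-$, it follows that $F\to0$ at infinity, and hence $F\ge0$. For a general admissible weight, apply this to $\Phi(s)^{1-\delta}s^{\delta b_+}$ and let $\delta\downarrow0$ on a fixed level set.

**Equality.** Suppose $F$ vanishes on one level. By its sign and monotonicity, it vanishes on all levels between that one and the end. On those levels $A>0$ and $T>0$. The two coefficients in $\mathcal B$ cannot both vanish, because $p-3<b_+$. So (2) gives $w=0$, and then $F=0$ gives $Q=0$.

These levels are therefore spheres. Since $\partial_\nu\nu=-w=0$, they have a common centre $x_0$. By analyticity, $(x-x_0)\wedge\nabla u$ vanishes throughout the domain, so $\partial K$ is a sphere centred at $x_0$. In the interior case the spheres shrink to the pole, so $x_0=0$. The converse is clear.

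**Optimality of $p-1$.** Let $Y$ be a spherical harmonic of degree $\ell\ge2$ with $\int Y^2=1$. The body $K_\varepsilon=\{r\le1+\varepsilon Y\}$ is convex for small $\varepsilon$. Comparison with concentric balls gives
$$U_\varepsilon-r^{1-\gamma}=O(\varepsilon r^{1-\gamma}),\qquad G_\varepsilon-(r^{1-\gamma}-1)=O(\varepsilon).$$
Divided by $\varepsilon$, these differences solve linear elliptic equations converging to (7). Their boundary values converge smoothly to $(\gamma-1)Y$.

By the boundary estimates recalled in §1, the quotients converge locally in $C^2$, up to the boundary, to $(\gamma-1)r^\mu Y$. The bounds above force $\mu=\mu_\ell^-$ for $U$ and $\mu=\mu_\ell^+$ for $G$. Thus on $\partial K_\varepsilon$,
$$D\log E=-\varepsilon(\mu+\gamma)DY+o(\varepsilon),\qquad \mathring A=-\varepsilon\,(D^2Y)^\circ+o(\varepsilon).$$
Bochner's formula on $S^m$ gives $\frac m{m-1}\int|(D^2Y)^\circ|^2=\Lambda_\ell(\Lambda_\ell-m)$. By (8), $\Lambda_\ell-m=(p-1)(\mu+\gamma)(\mu-1)$. Therefore
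$$\lim_{\varepsilon\to0}\frac{(p-1)\int\Phi\,|D\log E|^2}{\int\Phi\,Q}=\frac{\mu+\gamma}{\mu-1}.$$
In both cases this tends to $1$ as $\ell\to\infty$. ∎

## 5. Proof of Theorem C

Here $n=3$, $p=2$, $\Phi=1/E$, and all constants are absolute. For a convex level set $\Sigma$ with support function $h$, define $X(\Sigma)\ge0$ by
$$X(\Sigma)^2=\int_{S^2}|\bar\nabla h|^2=\int_\Sigma k_1k_2\,|x^\top|^2\,dS,$$
where $x^\top$ is the tangential part of $x$. The second expression shows that $X(\Sigma_t)$ is continuous up to $\partial K$.

### Step 1. The deficit bounds the oscillation of $X$

Parametrize the levels other than $\partial K$ by their normals, as in [10]. Then $\partial_th=f$, and $B:=\bar\nabla^2h+hI$ equals $A^{-1}$. Also
$$Df=A\bar\nabla f,\qquad T=(\det A)B,\qquad dS=\det B\,d\nu.$$
So (4) becomes
$$-F'=6\mathcal D,\qquad \mathcal D=\int_{S^2}B^{-1}(\bar\nabla f,\bar\nabla f).$$
By Theorem A, $6\int\mathcal D\,dt\le|\mathcal Z|$ over any interval of levels, where $\mathcal Z=\mathcal Z(u,\partial K)$.

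Let $R(t)=\max_{\Sigma_t}|x|$. Integration by parts and $\operatorname{tr}B\ge0$ give
$$\int_{S^2}B(\bar\nabla h,\bar\nabla h)=\int_{S^2}\Big(h-\tfrac12\bar\Delta h\Big)|\bar\nabla h|^2=\int_{S^2}\Big(2h-\tfrac12\operatorname{tr}B\Big)|\bar\nabla h|^2\le2RX^2 .$$
By Cauchy–Schwarz,
$$|(X^2)'|=2\Big|\int_{S^2}\bar\nabla h\cdot\bar\nabla f\Big|\le2X\sqrt{2R\mathcal D}.$$
Hence, for $t_1<t_2$,
$$|X(\Sigma_{t_1})-X(\Sigma_{t_2})|^2\le\frac{|\mathcal Z|}3\int_{t_1}^{t_2}R\,dt.\tag{11}$$

After rescaling $K$, we will find two levels $S_0$ and $S_1$, with $S_0$ between $\partial K$ and $S_1$, such that
$$X(S_1)\le\tfrac12X(S_0),\qquad \int R\,dt\le C\quad\text{over the levels between }\partial K\text{ and }S_1.\tag{12}$$
Applying (11) to $S_0,S_1$ then gives $X(S_0)^2\le C|\mathcal Z|$. Applying it to $\partial K,S_0$ gives $X(\partial K)^2\le C|\mathcal Z|$. Both inequalities of the theorem are scale invariant, so this will prove them.

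### Step 2. Proof of (12) for $U$

Scale so that $\operatorname{diam}K=1$. A constant multiple $V$ of $U$ has the form
$$V(x)=\int\frac{d\mu(y)}{|x-y|},$$
where $\mu$ is a probability measure on $K\subset\overline B_1$ with barycentre $0$. In particular $V\ge1$ on $K$.

For $L\ge1$, the level $S^L=\{V=1/L\}$ lies in $\{L-1\le r\le L+1\}$. As $L\to\infty$, $LV(Lx)\to1/|x|$ locally in $C^2$, uniformly in $K$. So there is an absolute $L_0\ge4$ such that
$$|\nabla V|\asymp L^{-2},\qquad k_1k_2\asymp L^{-2}\qquad\text{on }S^L\text{ for }L\ge L_0 .$$
Set $S_0=S^{L_0}$.

The field $Z=x\times\nabla V$ is harmonic, and $|Z|=|x^\top||\nabla V|$. Let $M$ be the harmonic function outside $S_0$ that equals $|Z|$ on $S_0$ and vanishes at infinity. Then $|Z|\le M$, because $|Z|$ is subharmonic.

The capacitary potential of $S_0$ is $L_0V$. By Green's identity, the mean of $M$ over $\{r=4L_0\}$ is therefore
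$$\frac1{16\pi}\int_{S_0}|Z||\nabla V|\,dS\le CX(S_0).$$
Harnack's inequality gives $|Z|\le CX(S_0)$ on that sphere.

The dipole moment of $\mu$ vanishes, so $Z$ contains only spherical harmonics of degree at least $2$. Hence $|Z|\le CX(S_0)r^{-3}$ for $r\ge8L_0$, and $X(S^L)\le CX(S_0)/L$ for large $L$.

Take $S_1=S^{L_1}$ with $L_1$ a large absolute constant. Between $\partial K$ and $S_1$ we have $R\le L_1+1$, and $U$ varies by at most $1$. This proves (12).

### Step 3. Proof of (12) for $G$

Scale so that $\operatorname{dist}(0,\partial K)=1$. Then $1/r-G$ is harmonic in $K$ and takes values in $[0,1]$. The level $S^L=\{G=L\}$ lies in $\{1/(L+1)\le r\le1/L\}$. By interior estimates, there is an absolute $L_0\ge4$ such that $E\asymp L^2$ and $k_1k_2\asymp L^2$ on $S^L$ for $L\ge L_0$. Set $S_0=S^{L_0}$.

The field $Z=x\times\nabla G$ is harmonic across the pole. Its norm is bounded by the harmonic function inside $S_0$ with boundary values $|Z|$. The value of that function at $0$ is
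$$\frac1{4\pi}\int_{S_0}|Z|E\,dS\le CX(S_0).$$
By Harnack's inequality, $|Z|\le CX(S_0)$ for $r\le1/(4L_0)$. Thus $X(S^L)\le CX(S_0)/L^2$ for $L\ge4L_0$. Again take $S_1=S^{L_1}$ with $L_1$ a large absolute constant.

Finally, $K$ lies in a half-space $\{x\cdot e\le1\}$ with $|e|=1$. Comparison with its Green function gives
$$G\le\frac1{|x|}-\frac1{|x-2e|}\le\frac2{|x|^2}.$$
So $R\le\sqrt{2/L}$ on $S^L$, and this is integrable over $0<L<L_1$. This proves (12).

For the bodies $K_\varepsilon$ of §4 with $\ell=2$, we have $|\mathcal Z|\asymp\varepsilon^2$ and $X\asymp\varepsilon$. Hence $X^2$ cannot be replaced by a lower power of $X$. ∎

## 6. Proof of Theorem D

### 6.1 Mean convexity is not enough

For a function $v$ on the half-space $\{y_3>0\}\subset\mathbb R^3$, with subscripts denoting derivatives, put
$$\mathcal N(v)=v_{22}v_{13}^2-2v_{12}v_{13}v_{23}+v_{11}v_{23}^2,\qquad \mathcal I(v)=\int_{y_3>0}\big(v_{13}^2+v_{23}^2+\mathcal N(v)\big)\,dy .$$

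**Lemma 4.** *There is a Newtonian potential $v$ of a finite signed measure, compactly supported in $\{y_3<0\}$, such that $\mathcal I(v)<0$ and $v_{11}+v_{22}\ge-1$ on $\{y_3=0\}$.*

*Proof.* The function $\psi=\log(|y|+y_3)$ is harmonic in $\{y_3>0\}$. There it satisfies
$$\psi_3=1/|y|,\qquad \psi_{11}+\psi_{22}=y_3/|y|^3\ge0,\qquad |\nabla^j\psi|\le C_j|y|^{-j}\quad(j\ge1).$$
Also $\psi_{11}(s,0,1)\sim-s^{-2}$ as $s\to\infty$. Choose a nonzero $\chi\ge0$ in $C_c^\infty(\mathbb R)$, supported where $\psi_{11}(s,0,1)<0$. For $\eta>0$ set
$$W(y)=\psi(y+e_3)+\eta\int\chi(s)\,\psi(y-se_1)\,ds .$$

Let $\rho=(y_2^2+y_3^2)^{1/2}$. Derivatives in $y_1$ can be moved onto $\chi$. So $W_{11}$ is continuous up to $\{y_3=0\}$, and near the set $\operatorname{supp}\chi\times\{(0,0)\}$ we have
$$W_{12},\,W_{13}=O(1+|\log\rho|),\qquad W_{22}=O(1/\rho),\qquad W_{23}=-2\eta\chi(y_1)\frac{y_2}{\rho^2}+O(1).$$
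Fix $\eta$ so small that $W_{11}<0$ on that set. Near it,
$$\mathcal N(W)=4\eta^2\chi(y_1)^2\,W_{11}\,\frac{y_2^2}{\rho^4}+O\Big(\frac{1+\log^2\rho}{\rho}\Big).$$
The error term is integrable, while the integral of the main term diverges to $-\infty$. Away from that set, $|\nabla^2W|\le C(1+|y|)^{-2}$. Hence $\int_{y_3>\varepsilon}\mathcal N(W)<0$ for some $\varepsilon>0$.

Since $\mathcal N$ is cubic, the function $v^0=\tau W(\cdot+\varepsilon e_3)$ has $\mathcal I(v^0)<0$ for large $\tau$. It also satisfies $v^0_{11}+v^0_{22}\ge0$.

Finally let $v=v^0-v^0(\cdot+Le_3)$. Because
$$\psi(y)-\psi(y+Le_3)=-\int_0^L\frac{ds}{|y+se_3|},$$
this is a potential of the required kind. As $L\to\infty$, the Hessian of the subtracted term tends to $0$ uniformly on $\{y_3\ge0\}$ and stays bounded by $C(1+|y|)^{-2}$. So both conclusions hold for large $L$. ∎

With this $v$ and small $\delta>0$, define
$$u_\delta(x)=-\frac1{|x|}+\delta^2v(y),\qquad y=\frac1\delta\big(x_1,\,x_2,\,\pm(x_3-1)\big).$$
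The upper sign is for the exterior problem and the lower sign for the interior problem.

The added charges lie on the other side of the unit sphere, at distance at least $2c\delta$ from it for some $c>0$. We work in $\{r\ge1-c\delta\}$, respectively $\{0<r\le1+c\delta\}$. There the derivatives of order $j$ of the perturbation are
$$O\big(\delta^{2-j}(1+|y|)^{-1-j}\big).$$
So $\partial_ru_\delta>0$, and $\Sigma^\delta=\{u_\delta=-1\}$ is a radial graph. It is $O(\delta^2)$-close to the unit sphere in $C^0$ and $O(\delta)$-close in $C^1$. Its capacitary potential is $-u_\delta$ in the first case, and its Green function is $-1-u_\delta$ in the second.

As $\delta\to0$, locally uniformly in $y$,
$$f\to1,\qquad A\to I+(v_{ij})_{i,j\le2},\qquad w\to\mp(v_{13},v_{23}).$$
On all of $\Sigma^\delta$ we also have $H=2+O((1+|y|)^{-3})+o(1)$. By Lemma 4, $H>0$ on $\Sigma^\delta$ for small $\delta$.

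Integrate (4) between $\Sigma^\delta$ and the level $-\frac12$, respectively $-2$. On that second level the perturbation is $O(\delta^3)$ in $C^2$, so $F=O(\delta^6)$ there. The coarea formula gives
$$\pm\mathcal Z(u_\delta,\Sigma^\delta)=6\int f\,T(w,w)\,dx+O(\delta^6),$$
where the integral is over the shell between the two levels. In the shell, $f$ and $T$ are bounded and $|w|\le C(1+|y|)^{-3}$. By dominated convergence,
$$\pm\delta^{-3}\mathcal Z(u_\delta,\Sigma^\delta)\to6\,\mathcal I(v)<0 .$$
This proves part 1. ∎

### 6.2 The weight $1/E$ fails for $n\ge5$

The counterexample is a wide flat disc with a suitably rounded rim.

**The rim.** Let $\mu$ be an even probability measure on $\mathbb R$ with smooth, compactly supported density. On $\mathbb H=\{\operatorname{Re}\zeta>0\}$ put
$$g(\zeta)=\exp\Big(-\int\log(\zeta-i\tau)\,d\mu(\tau)\Big),\qquad P=-g'/g .$$
The function $g$ is smooth and nonzero up to $\partial\mathbb H$, and $g\sim1/\zeta$ at infinity. Along $\partial\mathbb H$ its argument decreases from $\pi/2$ to $-\pi/2$, and is locally constant outside a compact set.

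By the Schwarz–Christoffel construction, a primitive of $-g$ maps $\mathbb H$ conformally onto a smooth convex domain $\omega$ in the $(s,y)$-plane. After a translation, $\omega$ lies in the strip $\{|y|<\pi/2\}$, coincides with it for $s\le0$, and is bounded to the right.

Regard $v=\operatorname{Re}\zeta$ as a function on $\omega$. Its level curves have curvature $\kappa$ and outer normal $(\nu_s,\nu_y)$, and
$$f=|g|,\qquad f\nu_s=\operatorname{Re}g,\qquad f\kappa=\operatorname{Re}P,\qquad f|w|=|\operatorname{Im}P|.\tag{13}$$

**The body.** Write $x=(x',y)\in\mathbb R^m\times\mathbb R$, and now let $r=|x'|$. For large $R$, the set
$$K_R=\{x:(r-R,y)\in\overline\omega\}$$
is a smooth convex body. Let $G_R(r,y)$ be its Green function with pole $0$.

The level sets of $G_R$ have a meridian curvature $k_1$ and the curvature $k_2=\nu_r/r$ with multiplicity $m-1$. The vector $w$ points along the meridian. By (10), $F\to0$ at the pole. Hence (2), (3) and the coarea formula give
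$$\mathcal Z(G_R,\partial K_R)=\int_{K_R}fk_2\Big[2(m-2)(k_1-k_2)^2-(4m-2)|w|^2\Big]dx.\tag{14}$$

Put $\lambda_R=G_R(R,0)/v(0,0)$, which is bounded in $R$. Every positive harmonic function on $\omega$ that vanishes on $\partial\omega$ is a multiple of $v$, as one sees by pulling it back to $\mathbb H$. Harnack's inequality and boundary estimates therefore give
$$G_R(R+s,y)/\lambda_R\to v\qquad\text{in }C^2_{\rm loc}(\overline\omega).$$

**Bounds away from the rim.** By symmetry and convexity of the level sets, $\partial_rG_R\le0$. For $0<r\le R$, the function $a(r)=\int G_R\cos y\,dy$ satisfies
$$a''+\frac{m-1}ra'=a,\qquad a'\le0.$$
So $a''\ge a$, and Riccati comparison gives $-a'/a\ge\tanh(R-r)\ge\frac12$ for $r\le R-1$.

Apply the boundary Harnack inequality to $G_R$, and to $-\partial_{x_1}G_R$ in $\{x_1>0\}$. Both vanish on the flat faces. Uniformly for $1\le r\le R-1$, this and Schauder estimates give
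$$G_R\asymp a\cos y,\qquad -\partial_rG_R\asymp-a'\cos y,\qquad |\nabla^2G_R|\le Ca .$$
Thus $|\partial_yG_R|\ge ca$ near the faces and $|\partial_rG_R|\ge ca$ away from them. In this range, therefore,
$$\lambda_Rf\le Ce^{(r-R)/2},\qquad k_1+|w|\le C,\qquad k_2\le1/r .$$

On $\{r\le1\}$, the regular part of $G_R$ converges smoothly to that of the Green function of the slab. The slab's Green function has no critical points, by its monotonicity in $r$ and $|y|$, the strong maximum principle and Hopf's lemma. Near the pole the integrand of (14) is $O(|x|^{m-3})$. So this region contributes $O(1)$.

**The limit.** Dominated convergence in (14), together with (13), now gives
$$\frac{\lambda_RR^{2-m}}{|S^{m-1}|}\,\mathcal Z(G_R,\partial K_R)\ \longrightarrow\ 3(m-1)I_1-(m+1)I_2,\tag{15}$$
where $I_1,I_2$ are the area integrals
$$I_1=\int_{\mathbb H}\operatorname{Re}g\;\operatorname{Re}(P^2),\qquad I_2=\int_{\mathbb H}\operatorname{Re}g\;|P|^2 .$$

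We evaluate them for the arcsine law on $[-1,1]$, which corresponds to the classical Borda free-streamline profile. Then
$$g=2\big(\sqrt{1+\zeta^2}-\zeta\big),\qquad P^2=\frac1{1+\zeta^2}.$$
The map $\log g$ has Jacobian $|P|^2$ and sends $\mathbb H$ bijectively onto $\{\xi+i\theta:\xi<\log2,\ |\theta|<\pi/2\}$. Hence
$$I_2=\iint e^\xi\cos\theta\,d\xi\,d\theta=4.$$
The functions $g$ and $P^2$ are the Laplace transforms of $2J_1(\xi)/\xi$ and $\sin\xi$, where $J_1$ is the Bessel function. Plancherel's theorem on vertical lines gives
$$I_1=\pi\int_0^\infty\frac{J_1(\xi)\sin\xi}{\xi^2}\,d\xi=\pi\int_0^1\sqrt{1-\tau^2}\,d\tau=\frac{\pi^2}4 .$$
Here we used $\int_0^\infty J_1(\xi)\cos(\tau\xi)\,\xi^{-1}d\xi=\sqrt{1-\tau^2}$ for $|\tau|\le1$. For these values, the right side of (15) is
$$\tfrac34\pi^2(m-1)-4(m+1),$$
which is positive for every $m\ge4$.

Finally, take $\mu$ to be a mollification of the arcsine law. As the mollification scale tends to $0$, $P$ converges in $L^2$ on bounded sets and $g$ converges pointwise with $|g|\le2$. Both are uniformly $O(1/|\zeta|)$ at infinity. So $I_1$ and $I_2$ converge to the values above.

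The limit in (15) is therefore positive for a sufficiently fine mollification. Taking $R$ large proves part 2. ∎
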